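\documentclass{elsarticle}

\usepackage[left=3cm,right=3cm,top=3cm,bottom=4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sprod}[1]{\langle #1\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\begin{frontmatter}
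\title{Explicit Hierarchical Measurements for Stable Low-Rank Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stable recovery of all $n\times n$ matrices of rank $r$ from close to $rn$ linear measurements has so far relied on random measurement operators. We give a deterministic polynomial-time construction of $rn\cdot 2^{O((\log\log n)^3)}=rn^{1+o(1)}$ Pauli observables from which nuclear norm minimization recovers every such matrix, stably and robustly. No incoherence is assumed of the signal. The construction extends to hierarchical signals, consisting of $N$ matrices of which only $s$ are non-zero and of rank at most $r$, with $srn\,(nN)^{o(1)}$ measurements. It rests on a hierarchical isometry property in the nuclear norm, which a measurement operator inherits from its top level and its sub-level. As applications, we obtain compressed quantum state tomography from $rn^{o(1)}$ explicit bases, and explicit frames of $n^{1+o(1)}$ vectors for phase retrieval with a condition number independent of $n$.
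\end{abstract}
\end{frontmatter}

\section{Introduction}

The idea of \emph{low-rank matrix recovery} is that a matrix $X\in\C^{n\times n}$ of rank $r$ has only about $2rn$ degrees of freedom, and should be recoverable from a comparable number of linear measurements. For random measurements this is well understood. With $O(rn)$ Gaussian measurements \cite{RFP,CP}, or $O(rn\log^6 n)$ random Pauli observables \cite{GLFBE,Liu}, nuclear norm minimization recovers all such matrices at once. The recovery is \emph{stable} if $X$ is only close to rank $r$, and \emph{robust} to noise. However, no efficient test is known that confirms these properties for a given draw. In this work, we remove the randomness.

We treat a more general signal model, in which sparsity and low rank occur on two levels of a hierarchy. Throughout, $n=2^\ell$ and $N=2^L$. Other dimensions are handled by padding with zeros.

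\begin{defi}[$(s,r)$-structure]
Let $\cM$ be the space of tuples $X=(X_i)_{i\in\F_2^L}$ with $X_i\in\C^{n\times n}$, identified with block-diagonal matrices on $\C^N\otimes\C^n$. We call $X$ \emph{$(s,r)$-structured} if
\begin{itemize}
\item at most $s$ blocks $X_i$ are non-zero, and
\item each block has rank at most $r$.
\end{itemize}
\end{defi}

Ordinary low-rank recovery is the case $N=1$. For $N>1$ we have the problem of de-mixing a sparse sum of low-rank matrices, which arises in blind quantum tomography \cite{RWHE}.

Our starting point is the work of Flinth, Gro\ss, Roth, Eisert and Wunder \cite{FGREW} on \emph{hierarchical measurement operators}
\begin{equation}\label{eq:hier}
X\mapsto\sum_i a_i\otimes B_i(X_i).
\end{equation}
For sparse vectors in place of the $X_i$, they show that such an operator inherits a restricted isometry property (RIP) from the top-level matrix $(a_i)_i$ and the sub-level operators $B_i$. They propose low-rank blocks as a further direction. Their argument starts from constituents with the RIP, and to obtain these at near-optimal size they draw them at random. We replace the RIP by properties that can be achieved explicitly, and aim for the following form of the robust rank null space property (compare \cite{KKRT}).

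\begin{defi}[$(k,\tau)$-NSP]
A linear map $\cA:\cM\to\C^m$ has the \emph{$(k,\tau)$-NSP} if
\begin{equation}\label{eq:nsp}
\norm{X}_F\le\frac{\norm{X}_*}{\sqrt k}+\tau\norm{\cA X}\qquad\text{for all }X\in\cM .
\end{equation}
\end{defi}

This inequality yields the usual error bounds for nuclear norm minimization, see Corollary~\ref{cor:recovery}.

Our measurements will be Pauli expectation values. On a space with standard basis $(\mathbf e_x)$ indexed by binary vectors, put $\mathsf S_a\mathbf e_x=\mathbf e_{x+a}$ and $\mathsf D_z\mathbf e_x=(-1)^{z\cdot x}\mathbf e_x$. For $g=(a,z)\in\F_2^{2\ell}$, the \emph{Pauli matrix} $P_g=\mathrm i^{\,a\cdot z}\mathsf S_a\mathsf D_z\in\C^{n\times n}$ is Hermitian and unitary.

\begin{defi}[Pauli measurement operator]
Let $G=\F_2^L\times\F_2^{2\ell}$. For $\omega=(z,g)\in G$ let $O_\omega=\mathsf D_z\otimes P_g$, so that $\tr(O_\omega X)=\sum_i(-1)^{z\cdot i}\tr(P_gX_i)$. For a list $\Omega$ of $m$ elements of $G$, define
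\[
\cA_\Omega X=\sqrt{n/m}\,\bigl(\tr(O_\omega X)\bigr)_{\omega\in\Omega}.
\]
\end{defi}

\begin{rem}
The $Nn^2$ matrices $O_\omega$ form an orthogonal basis of $\cM$, with $\norm{O_\omega}_F^2=Nn$. Hence $\cA_G$ is an isometry. For $N=1$ this is the standard normalization of random Pauli measurements \cite{Liu}.
\end{rem}

\paragraph{Contributions}
We prove two main results. Theorem~\ref{th:main} constructs, in deterministic polynomial time, a list of
\[
m\le kn\cdot2^{O((\log\log(nN))^3)}
\]
observables with the $(k,\tau)$-NSP. Here $\tau=O(\log 2k)$, and $\tau=O(\sqrt{\log 2k})$ for $N=1$. At least $(k-1)n$ measurements are necessary, so the count is optimal up to a factor $(nN)^{o(1)}$, for every rank. Theorem~\ref{th:iso} is a two-sided isometry property: explicit measurements of comparable size preserve the nuclear norm of all $(s,r)$-structured signals up to a factor $1-\delta$.

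Both follow from an inheritance principle for hierarchical operators, Theorem~\ref{th:inherit}, and from explicit constructions of the two constituents, Theorem~\ref{th:explicit}. We then apply them to tomography and to phase retrieval.

\paragraph{Prior work}
Exact recovery from $O(rn)$ explicit measurements is possible by algebraic methods \cite{FS}. There are explicit schemes of this size for positive semidefinite matrices and for phase retrieval \cite{BDK,Kech,BH}. Where stability bounds are available for them, these deteriorate with the dimension. Deterministic sampling on expander graphs gives stable matrix completion, but only for matrices that are incoherent or have bounded factors \cite{HSS,BJ}. Partial derandomizations through designs \cite{GKK,KRT,KKRT} still draw a random subset of the design, and the stable version of the polarization method \cite{ABFM} uses a Gaussian frame. We know of no earlier explicit operator with $n^{2-c}$ measurements that has a dimension-independent stability guarantee even for all matrices of rank one.

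For sparse vectors, explicit matrices with the RIP beyond sparsity $\sqrt m$ were found in \cite{BDFKK}, and recently up to sparsity $m^{2/3-o(1)}$ in \cite{KM}. Expander graphs give recovery guarantees that avoid the RIP \cite{BGIKS,GLR}. Theorem~\ref{th:iso} is a non-commutative analogue of the $\ell_1$-isometry property of \cite{BGIKS}. Sampling Walsh coefficients on cosets defined by a linear lossless condenser, as we do on the top level, is due to Cheraghchi and Indyk \cite{CI}.

The closest work to our sub-level construction is Indyk's embedding of $\ell_2$ into $\ell_1$ \cite{Indyk}, which alternates mutually unbiased bases with extractors, and its reformulation as an uncertainty relation by Fawzi, Hayden and Sen \cite{FHS}. These spread out one vector. We follow the same alternation, but need to spread out an $r$-dimensional subspace. This amounts to randomness extraction against quantum side information \cite{BFW}, here of bounded dimension. We use Trevisan's extractor \cite{Trevisan,RRV}, whose security against such information was proved in \cite{DPVR}. Small-bias sets of Pauli matrices appear in \cite{AS}.

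\paragraph{Outline}
Section~\ref{sec:main} states the main results and proves the inheritance principle. Section~\ref{sec:explicit} describes the explicit constituents and deduces the main results. Section~\ref{sec:app} contains two applications. The remaining proofs are given in Section~\ref{sec:proofs}.

\paragraph{Notation}
We write $\norm{\cdot}$ for the Euclidean norm, and $\norm{\cdot}_F$, $\norm{\cdot}_*$, $\norm{\cdot}_\op$ for the Frobenius, nuclear and operator norms. A \emph{contraction} has operator norm at most $1$. We put $\sprod{Y,X}=\tr(Y^*X)$. The singular values $\sigma_j(X)$ are in decreasing order, and $X_{[k]}$ is a best rank-$k$ approximation of $X$. Logarithms are to base $2$, and
\[
d=\log(16nN).
\]
Lists may contain repetitions, and $\E$ is the uniform average over a list. A list is \emph{explicit} if a deterministic algorithm computes it in time polynomial in $nN$ and in the stated bound on its length. The constant $C$ and all implicit constants are absolute.

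\section{Recovery and isometry properties of hierarchical Pauli measurements}\label{sec:main}

We begin with the first main result.

\begin{theo}\label{th:main}
There is a deterministic algorithm which, given $n$, $N$ and an integer $k\ge1$, outputs in time polynomial in $nN$ a list $\Omega$ of
\[
m\le kn\cdot2^{C\log^3d}
\]
elements of $G$ such that $\cA_\Omega$ has the $(k,\tau)$-NSP with $\tau=4\log(4k)$. If $N=1$, one may take $\tau=4\sqrt{\log(4k)}$.
\end{theo}

The recovery guarantee follows by a standard argument.

\begin{cor}\label{cor:recovery}
Let $\cA$ have the $(16k,\tau)$-NSP. If $X,X'\in\cM$ and $\norm{X'}_*\le\norm{X}_*$, then
\[
\norm{X'-X}_F\le\frac{\norm{X-X_{[k]}}_*}{\sqrt k}+2\tau\norm{\cA(X'-X)}.
\]
In particular, if $\norm{y-\cA X}\le\eta$, then every minimizer $X'$ of $\norm{Z}_*$ over $Z\in\cM$ subject to $\norm{y-\cA Z}\le\eta$ obeys this bound with last term $4\tau\eta$.
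\end{cor}

\begin{proof}
Put $H=X'-X$. By Mirsky's inequality \cite{Bhatia},
\[
\norm{X}_*\ge\norm{X+H}_*\ge\sum_j\abs{\sigma_j(X)-\sigma_j(H)}\ge\sum_{j\le k}(\sigma_j(X)-\sigma_j(H))+\sum_{j>k}(\sigma_j(H)-\sigma_j(X)).
\]
Hence $\norm{H}_*\le2\sqrt k\norm{H}_F+2\norm{X-X_{[k]}}_*$. Insert this into $\norm{H}_F\le\norm{H}_*/(4\sqrt k)+\tau\norm{\cA H}$.
\end{proof}

With $k=sr$, all $(s,r)$-structured signals are thus recovered by a semidefinite program from $srn\,(nN)^{o(1)}$ explicit measurements.

For the second main result we need some notation. Define the symplectic form on $\F_2^{2\ell}$ by $P_gP_{g'}=(-1)^{[g,g']}P_{g'}P_g$. A subspace is \emph{isotropic} if this form vanishes on it. For $\gamma=(h,g)$ and $\omega=(z,g')$ in $G$, put
\[
[\gamma,\omega]=h\cdot z+[g,g'],\qquad R_\gamma=\mathsf S_h\otimes P_g .
\]
This form is non-degenerate, and $\Lambda^\perp$ denotes the complement of a subspace $\Lambda\le G$ with respect to it. The $R_\gamma$ are Hermitian unitaries with $R_\gamma O_\omega R_\gamma=(-1)^{[\gamma,\omega]}O_\omega$.

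For a coset $c=e+\Lambda^\perp$, let $\Pi_c$ be the orthogonal projection of $\cM$ onto the span of $\{O_\omega:\omega\in c\}$. Expanding in the basis $(O_\omega)$ gives
\begin{equation}\label{eq:proj}
\Pi_cX=\frac1{\abs\Lambda}\sum_{\gamma\in\Lambda}(-1)^{[\gamma,e]}R_\gamma XR_\gamma,
\qquad
\norm{\Pi_cX}_F=\frac{\norm{\cA_cX}}{\sqrt{\abs\Lambda}} .
\end{equation}
In particular $\norm{\Pi_cX}_*\le\norm{X}_*$. The matrix $\Pi_cX$ is determined by the measurements with labels in $c$.

\begin{theo}\label{th:iso}
Let $1\le s\le N$, $1\le r\le n$ and $0<\delta<1$. There is an explicit list $\cC$ of at most $2^{C\log^3(d/\delta)}$ cosets in $G$, of common size at most $srn(d/\delta)^C$, such that
\[
(1-\delta)\norm{X}_*\le\E_{c\in\cC}\norm{\Pi_cX}_*\le\norm{X}_*
\]
for all $(s,r)$-structured $X$.
\end{theo}

Both theorems rest on one observation. If the column space of a matrix is moved to nearly orthogonal positions by the $R_\gamma$, $\gamma\in\Lambda$, and the same holds for its row space, then few cosets of $\Lambda^\perp$ suffice to approximate the matrix in operator norm.

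\begin{defi}
A matrix $U\in\C^{Nn\times t}$ is \emph{$\Lambda$-incoherent} if $\sum_{\gamma\in\Lambda}R_\gamma UU^*R_\gamma\preceq I$. A list $E$ in a vector space over $\F_2$ is \emph{$\mu$-biased} if $\abs{\E_{e\in E}\chi(e)}\le\mu$ for every non-trivial character $\chi$.
\end{defi}

\begin{lem}\label{lem:cert}
Let $U,V\in\C^{Nn\times t}$ be $\Lambda$-incoherent with $UV^*\in\cM$, and let $E$ be a $\mu$-biased list in $G$. Then, for all $X\in\cM$,
\[
\abs{\tr(U^*XV)}\le\mu\norm{X}_*+\E_{e\in E}\min\bigl\{\norm{\Pi_{e+\Lambda^\perp}X}_*,\ \sqrt t\,\norm{\cA_{e+\Lambda^\perp}X}\bigr\}.
\]
\end{lem}

\begin{proof}
The block rows $\mathbf U=[R_\gamma U]_{\gamma\in\Lambda}$ and $\mathbf V=[R_\gamma V]_{\gamma\in\Lambda}$ are contractions. Put $Y=UV^*$. For any scalars $\beta_\gamma$, the matrix
\[
\sum_{\gamma\in\Lambda}\beta_\gamma R_\gamma YR_\gamma=\mathbf U(\diag(\beta)\otimes I_t)\mathbf V^*
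\]
has operator norm at most $\max_\gamma\abs{\beta_\gamma}$ and rank at most $t\abs\Lambda$. By \eqref{eq:proj}, the matrices $Y_e=\abs\Lambda\,\Pi_{e+\Lambda^\perp}Y$ therefore satisfy
\[
\norm{Y_e}_\op\le1,\qquad\norm{Y_e}_F\le\sqrt{t\abs\Lambda},\qquad\norm{\E_eY_e-Y}_\op\le\mu .
\]
For the last bound, take $\beta_0=0$ and $\beta_\gamma=\E_e(-1)^{[\gamma,e]}$ for $\gamma\ne0$. It follows that
\[
\abs{\sprod{Y,X}}\le\mu\norm{X}_*+\E_e\abs{\sprod{Y_e,\Pi_{e+\Lambda^\perp}X}}.
\]
The two bounds on $Y_e$, together with \eqref{eq:proj}, give the claim.
\end{proof}

No single large subspace $\Lambda$ works for all signals. We use a short list of subspaces, most of which work for any given signal. Each is a product of a top-level part and a sub-level part.

\begin{defi}[Separating list]
A list $\cK$ of subspaces of $\F_2^L$ of equal dimension is \emph{$(s,\eps)$-separating} if
\[
\E_{K\in\cK}\abs{S\bmod K}\ge(1-\eps)\abs S\qquad\text{for all }S\subseteq\F_2^L\text{ with }\abs S\le s .
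\]
Here $\abs{S\bmod K}$ is the number of cosets of $K$ that meet $S$.
\end{defi}

A \emph{Clifford unitary} conjugates every Pauli matrix to a Pauli matrix, up to sign.

\begin{defi}[Balancing list]
A \emph{split of order $b$} of $\C^n$ is a family $\cQ$ of projections $Q_a=F^*(\mathbf e_a\mathbf e_a^*\otimes I)F$, $a\in\F_2^b$, where $F$ is a Clifford unitary. For a matrix $W$ with $n$ rows, put
\[
\Delta(\cQ,W)=\sum_a\norm{W^*Q_aW-2^{-b}W^*W}_* .
\]
A list $\cS$ of splits of equal order is \emph{$(r,\eps)$-balancing} if $\E_{\cQ\in\cS}\Delta(\cQ,W)\le\eps\norm{W}_F^2$ for all $W\in\C^{n\times r}$.
\end{defi}

The matrices $\sum_a(-1)^{z\cdot a}Q_a=F^*(\mathsf D_z\otimes I)F$, $z\in\F_2^b$, are Pauli matrices up to sign. Their labels form an isotropic subspace $\Lambda_\cQ\le\F_2^{2\ell}$ of dimension $b$, and
\begin{equation}\label{eq:pinch}
\sum_{g\in\Lambda_\cQ}P_gZP_g=2^b\sum_aQ_aZQ_a\qquad\text{for all }Z\in\C^{n\times n}.
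\end{equation}

The next lemma shows that balanced singular vectors can be replaced by incoherent ones at little cost.

\begin{lem}\label{lem:replace}
Let $Z\in\C^{n\times n}$, and let $Z_{[r]}=U\Sigma V^*$ be a truncated singular value decomposition, with $\Sigma\in\C^{r\times r}$. For every split $\cQ$ there are $U',V'\in\C^{n\times r}$ such that
\[
\sum_{g\in\Lambda_\cQ}P_gU'U'^*P_g\preceq I,\qquad\sum_{g\in\Lambda_\cQ}P_gV'V'^*P_g\preceq I,
\]
and
\[
\re\tr(U'^*ZV')\ge\tr\Sigma-\tfrac32\bigl(\Delta(\cQ,U\Sigma^{1/2})+\Delta(\cQ,V\Sigma^{1/2})\bigr).
\]
\end{lem}

\begin{proof}
Put $\theta=\tr\Sigma$, $W=U\Sigma^{1/2}$, $\rho_a=W^*Q_aW$ and $\alpha^2=\Delta(\cQ,W)$. Let $Q_aW=T_a\rho_a^{1/2}$ be the polar decomposition, so that $T_a$ is a partial isometry with $Q_aT_a=T_a$. Define
\[
U'=2^{-b/2}\sum_aT_a,\qquad M=U^*U'.
\]
The $T_a$ have orthogonal ranges, so $U'$ and $M$ are contractions. By \eqref{eq:pinch}, $\sum_gP_gU'U'^*P_g=\sum_aT_aT_a^*\preceq I$.

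Since $W^*T_a=\rho_a^{1/2}$, the number $\tr(\Sigma M)=\sum_a\tr\bigl(\rho_a^{1/2}(2^{-b}\Sigma)^{1/2}\bigr)$ is real. The Powers--St\o rmer inequality \cite{PS} states that $\norm{A^{1/2}-B^{1/2}}_F^2\le\norm{A-B}_*$ for $A,B\succeq0$. It gives
\[
2\theta-2\tr(\Sigma M)=\sum_a\norm{\rho_a^{1/2}-(2^{-b}\Sigma)^{1/2}}_F^2\le\alpha^2 .
\]
Expanding the squares and using that $U'$ and $M$ are contractions, we obtain
\[
\norm{(U'-U)\Sigma^{1/2}}_F\le\alpha,\qquad\norm{\Sigma^{1/2}(M-I)}_F\le\alpha .
\]
Define $V'$, $M'=V^*V'$ and $\beta^2=\Delta(\cQ,V\Sigma^{1/2})$ in the same way. Then
\[
\tr(U'^*Z_{[r]}V')=\tr(M^*\Sigma M')=\tr(\Sigma M)+\tr(\Sigma M')-\theta+\tr\bigl((M-I)^*\Sigma(M'-I)\bigr)
\]
has real part at least $\theta-\alpha^2/2-\beta^2/2-\alpha\beta$. The remainder $Z'=Z-Z_{[r]}$ satisfies $U^*Z'=0$, $Z'V=0$ and $\norm{Z'}_\op\le\sigma_r(Z)$. Since $\Sigma\succeq\sigma_r(Z)I$,
\[
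\abs{\tr(U'^*Z'V')}=\abs{\tr((U'-U)^*Z'(V'-V))}\le\sigma_r(Z)\norm{U'-U}_F\norm{V'-V}_F\le\alpha\beta .
\]
The claim follows from $2\alpha\beta\le\alpha^2+\beta^2$.
\end{proof}

We can now prove the inheritance principle. It holds for all $X\in\cM$, structured or not, in terms of the hierarchical Ky Fan norm
\[
\norm{X}_{(s,r)}=\max_{\abs S\le s}\sum_{i\in S}\sum_{j\le r}\sigma_j(X_i).
\]

\begin{theo}\label{th:inherit}
Assume that
\begin{itemize}
\item the top-level list $\cK$ is $(s,\eps)$-separating,
\item the sub-level list $\cS$ is $(r,\eps)$-balancing,
\item the list $E$ in $G$ is $\mu$-biased.
\end{itemize}
Let $\cC$ be the list of all cosets $e+(K\times\Lambda_\cQ)^\perp$ with $K\in\cK$, $\cQ\in\cS$, $e\in E$, and let $\Omega$ be their concatenation. Then, for all $X\in\cM$,
\[
(1-4\eps)\norm{X}_{(s,r)}\le\mu\norm{X}_*+\min\bigl\{\E_{c\in\cC}\norm{\Pi_cX}_*,\ \sqrt{sr}\,\norm{\cA_\Omega X}\bigr\}.
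\]
\end{theo}

\begin{proof}
Put $\theta_i=\sum_{j\le r}\sigma_j(X_i)$, and let $S$ attain the maximum in $\norm{X}_{(s,r)}$. For $K\in\cK$, form $S_K\subseteq S$ by keeping one index of largest $\theta_i$ from each coset of $K$ that meets $S$. Then
\begin{equation}\label{eq:layer}
\E_K\sum_{i\in S_K}\theta_i=\int_0^\infty\E_K\abs{\{i\in S:\theta_i>u\}\bmod K}\,du\ge(1-\eps)\sum_{i\in S}\theta_i .
\end{equation}
For $\cQ\in\cS$, apply Lemma~\ref{lem:replace} to each $X_i$, $i\in S$. This gives $U_i',V_i'$ with $\re\tr(U_i'^*X_iV_i')\ge\theta_i-\zeta_i(\cQ)$, where $\zeta_i(\cQ)\ge0$. Since $\cS$ is balancing, $\E_\cQ\zeta_i(\cQ)\le3\eps\theta_i$.

Fix $K$ and $\cQ$, and form the block rows $U=[\mathbf e_i\otimes U_i']_{i\in S_K}$ and $V=[\mathbf e_i\otimes V_i']_{i\in S_K}$. They have at most $sr$ columns, and $UV^*\in\cM$. The indices $i+h$ with $i\in S_K$, $h\in K$ are distinct, so
\[
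\sum_{\gamma\in K\times\Lambda_\cQ}R_\gamma UU^*R_\gamma=\sum_{i\in S_K}\sum_{h\in K}\mathbf e_{i+h}\mathbf e_{i+h}^*\otimes\sum_{g\in\Lambda_\cQ}P_gU_i'U_i'^*P_g\preceq I .
\]
Thus $U$, and likewise $V$, is $(K\times\Lambda_\cQ)$-incoherent. Moreover,
\[
\re\tr(U^*XV)\ge\sum_{i\in S_K}\theta_i-\sum_{i\in S}\zeta_i(\cQ).
\]
By \eqref{eq:layer}, the average of the right side over $K$ and $\cQ$ is at least $(1-4\eps)\norm{X}_{(s,r)}$. Now apply Lemma~\ref{lem:cert} and average. All cosets have the same size, so $\E_c\norm{\cA_cX}\le(\E_c\norm{\cA_cX}^2)^{1/2}=\norm{\cA_\Omega X}$.
\end{proof}

\begin{rem}
The operator of Theorem~\ref{th:inherit} has the form \eqref{eq:hier}. Write $e=(z_e,g_e)$. Up to normalization, $a_i$ has the entries $(-1)^{z\cdot i}$, indexed by $K\in\cK$ and $z\in K^\perp$. The operator $B_i$ returns the values $(-1)^{z_e\cdot i}\tr(P_{g_e+g}X_i)$, indexed by $e\in E$, $\cQ\in\cS$ and $g\in\Lambda_\cQ^\perp$.
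\end{rem}

\subsection{Necessity of $kn$ measurements}

The factor $kn$ in Theorem~\ref{th:main} cannot be improved, whether or not the operator is explicit.

\begin{prop}
Let $2\le k\le nN$. If $\cA:\cM\to\C^m$ has the $(k,\tau)$-NSP for some $\tau$, then $m\ge(k-1)n$.
\end{prop}

\begin{proof}
The elements of $\cM$ supported on $k-1$ fixed rows form a space of dimension $(k-1)n$. If $m$ is smaller, this space contains some $X\ne0$ with $\cA X=0$. Then $\norm{X}_*\le\sqrt{k-1}\norm{X}_F$, contradicting \eqref{eq:nsp}.
\end{proof}

\section{Explicit top-level and sub-level lists}\label{sec:explicit}

The three lists required by Theorem~\ref{th:inherit} can be constructed without randomness. The first part of the next theorem is the essential one. The second is a linear lossless condenser, of a known kind \cite{TUZ,CI}, which our proof yields along the way. The third is standard.

\begin{theo}\label{th:explicit}
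Let $1\le s\le N$, $1\le r\le n$ and $0<\eps,\mu\le1$.
\begin{enumerate}
\item There is an explicit $(r,\eps)$-balancing list of at most $2^{C\log^3(d/\eps)}$ splits, whose order $b$ satisfies $n/2^b\le r(d/\eps)^C$.
\item There is an explicit $(s,\eps)$-separating list of at most $2^{C\log^3(d/\eps)}$ subspaces, with $N/\abs K\le s(d/\eps)^C$.
\item For every integer $M\ge2(D+1)\mu^{-2}$, a $\mu$-biased list of length $M$ in $\F_2^D$ can be computed in time polynomial in $2^D$ and $M$.
\end{enumerate}
\end{theo}

The proof is given in Section~\ref{sec:proofs}. Part 1 says the following. We cut $\C^n$ into pieces of dimension little more than $r$, in one of $n^{o(1)}$ ways. For any $r$-dimensional subspace, most pieces of most cuts see an almost undistorted copy of it, with distortion measured in the nuclear norm.

With these lists, the cosets in Theorem~\ref{th:inherit} have size
\begin{equation}\label{eq:size}
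\abs{(K\times\Lambda_\cQ)^\perp}=\frac N{\abs K}\cdot\frac{n^2}{2^b}\le srn\,(d/\eps)^{O(1)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:iso}]
Take $\eps=\mu=\delta/5$. For $(s,r)$-structured $X$ we have $\norm{X}_{(s,r)}=\norm{X}_*$, so Theorem~\ref{th:inherit} gives the lower bound. The upper bound follows from \eqref{eq:proj}, and the size bounds from Theorem~\ref{th:explicit} and \eqref{eq:size}.
\end{proof}

To control the Frobenius norm, we stack one hierarchical operator for each dyadic scale $(s,r)$. Small scales need a small bias, but their cosets are small too. The two effects cancel, which keeps the total linear in $k$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $k\ge nN$, take $\Omega=G$. Otherwise let $\mathcal P$ be the set of pairs $(s,r)$ of powers of two with $s\le N$, $r\le n$ and $sr\le2k$. Its size $p$ is at most $\log^2(4k)\le d^2$, and at most $\log(4k)$ if $N=1$.

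For $(s,r)\in\mathcal P$, let $\Omega_{s,r}$ be the list given by Theorems~\ref{th:inherit} and~\ref{th:explicit} with
\[
\eps=\frac18,\qquad\mu=\sqrt{\frac{sr}{16pk}} .
\]
Here $\abs E=O(dpk/(sr))$. By \eqref{eq:size}, the largest length $m_0$ of these lists is at most $kn\,2^{O(\log^3d)}$. Repeat each list until its length lies in $[m_0,2m_0]$, and let $\Omega$ be the concatenation. Then $m\le2pm_0$ is as claimed, the running time is polynomial in $nN$, and
\begin{equation}\label{eq:stack}
\sum_{(s,r)\in\mathcal P}\norm{\cA_{\Omega_{s,r}}X}^2\le2p\,\norm{\cA_\Omega X}^2 .
\end{equation}

Fix $X\in\cM$. For all integers $1\le s\le N$ and $1\le r\le n$, let $\lambda_{s,r}$ be the $s$-th largest of the numbers $\sigma_r(X_i)$, $i\in\F_2^L$. This array lists the singular values of $X$ and is non-increasing in both indices. It satisfies $sr\lambda_{s,r}\le\norm{X}_{(s,r)}\le\norm{X}_*$. For $(s,r)\in\mathcal P$, Theorem~\ref{th:inherit} gives
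\[
\sqrt{sr}\,\lambda_{s,r}\le\frac{\norm{X}_*}{2\sqrt{pk}}+2\norm{\cA_{\Omega_{s,r}}X},
\qquad\text{hence}\qquad
sr\lambda_{s,r}^2\le\frac{\norm{X}_*^2}{2pk}+8\norm{\cA_{\Omega_{s,r}}X}^2 .
\]
Divide the array into the boxes $[s,2s)\times[r,2r)$, where $s$ and $r$ are powers of two. A box with corner in $\mathcal P$ contributes at most $sr\lambda_{s,r}^2$ to $\norm{X}_F^2$. In the other boxes every entry is at most $\norm{X}_*/(2k)$, so together they contribute at most $\norm{X}_*^2/(2k)$. With \eqref{eq:stack}, we conclude that
\[
\norm{X}_F^2\le\frac{\norm{X}_*^2}{k}+16p\,\norm{\cA_\Omega X}^2 .
\]
This implies \eqref{eq:nsp} with $\tau=4\sqrt p$.
\end{proof}

\section{Applications}\label{sec:app}

In this section $N=1$, so that $d=\log(16n)$. Both corollaries are proved in Section~\ref{sec:proofs}.

\subsection{Compressed quantum state tomography}

All density matrices have nuclear norm $1$. By Corollary~\ref{cor:recovery}, any state that fits the measured Pauli data is therefore close to the true state, provided the latter is close to low rank. In an experiment, the relevant cost is often the number of measurement bases. Our observables fall into few commuting families, so this number is small as well. A \emph{stabilizer basis} is the joint eigenbasis of a maximal commuting set of Pauli matrices.

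\begin{cor}\label{cor:tomo}
For $1\le r\le n$ there is an explicit list $\mathcal B$ of at most $r\,2^{C\log^3d}$ stabilizer bases of $\C^n$ with the following property. Let $p_B(\rho)\in\mathbb R^n$ be the outcome distribution of the state $\rho$ in the basis $B$. Then all density matrices $\rho,\rho'$ satisfy
\[
\norm{\rho'-\rho}_F\le\frac{\norm{\rho-\rho_{[r]}}_*}{\sqrt r}+14\sqrt{\log(64r)}\,\Bigl(n\,\E_{B\in\mathcal B}\norm{p_B(\rho')-p_B(\rho)}^2\Bigr)^{1/2}.
\]
\end{cor}

The factor $n$ is the natural normalization. For a complete set of $n+1$ mutually unbiased bases, the last bracket equals $\frac n{n+1}\norm{\rho'-\rho}_F^2$.

\subsection{Stable phase retrieval}

In phase retrieval, a vector $u\in\C^n$ is to be found, up to a global phase, from the magnitudes $\abs{\sprod{f_j,u}}$. Random frames allow this with a condition number independent of $n$; see \cite{BCMN} for a discussion of stability. Theorem~\ref{th:iso} gives explicit frames of almost linear size with the same property.

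\begin{cor}\label{cor:phase}
For $n\ge2$ there are explicit vectors $f_1,\dots,f_m\in\C^n$ with $m\le n\,2^{C\log^3d}$ and $\sum_jf_jf_j^*=I$ such that, for all $u,v\in\C^n$,
\[
\frac1{36\sqrt2}\norm{uu^*-vv^*}_*\le\sum_j\Bigl|\abs{\sprod{f_j,u}}^2-\abs{\sprod{f_j,v}}^2\Bigr|\le\norm{uu^*-vv^*}_*
\]
and
\[
\frac1{72}\min_{\abs\vartheta=1}\norm{u-\vartheta v}\le\Bigl(\sum_j\bigl(\abs{\sprod{f_j,u}}-\abs{\sprod{f_j,v}}\bigr)^2\Bigr)^{1/2}\le\min_{\abs\vartheta=1}\norm{u-\vartheta v}.
\]
\end{cor}

\section{Conclusion}

Randomness is not needed for stable and robust low-rank recovery at an almost optimal sampling rate. An explicit list of Pauli observables suffices, also when the low-rank blocks form the lower level of a sparse hierarchy. The guarantees come from an isometry property in the nuclear norm, inherited from a separating top level and a balancing sub-level.

Three gaps to the random constructions remain. First, our overhead $2^{O((\log\log n)^3)}$ grows more slowly than any power of $n$, but it is not polylogarithmic, and the construction is not practical at moderate dimensions. The overhead is governed by the total seed length of the extractors in Section~\ref{sec:proofs}. Second, the noise constant grows logarithmically with the rank. Third, we do not prove the RIP in the Frobenius norm, on which the usual analyses of hard-thresholding algorithms rely.

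\section{Proofs}\label{sec:proofs}

We use two standard facts.
\begin{enumerate}
\item[(F1)] Clifford unitaries are closed under products and under $F\mapsto I\otimes F$. They include the \emph{linear permutations} $\mathbf e_x\mapsto\mathbf e_{Ax}$, where $A$ is invertible over $\F_2$.
\item[(F2)] For $n=2^\ell\ge2$, the space $\F_2^{2\ell}$ is a union of $n+1$ isotropic subspaces of dimension $\ell$ whose stabilizer bases are mutually unbiased \cite{BBRV}. Thus there are Clifford unitaries $F_1,\dots,F_{n+1}$ such that all entries of $F_jF_{j'}^*$, $j\ne j'$, have modulus $n^{-1/2}$. They can be computed in time polynomial in $n$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{th:explicit}}

\begin{proof}[Proof of part 3]
Choose $e_1,\dots,e_M$ one at a time, each minimizing
\[
\Phi_j=\sum_{\chi\ne1}\cosh\Bigl(\mu\sum_{i\le j}\chi(e_i)\Bigr).
\]
A uniformly random choice multiplies $\Phi$ by $\cosh\mu\le\exp(\mu^2/2)$ on average. Hence $\Phi_M\le2^D\exp(M\mu^2/2)$, and $\abs{\E_i\chi(e_i)}\le(D+1)\ln2/(\mu M)+\mu/2<\mu$. The slack in the last inequality allows the computation to be done with polynomial precision.
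\end{proof}

For parts 1 and 2 we use an auxiliary norm. For $W\in\C^{n\times t}$ put
\[
\norm{W}_\bullet=\max_{\norm{T}_\op\le1}\Bigl(\sum_x\abs{(WT^*)_{xx}}^2\Bigr)^{1/2}
=\max_{\norm{T}_\op\le1,\ \norm\alpha\le1}\abs{\sprod{\diag(\alpha)T,W}},
\]
where $T\in\C^{n\times t}$ and $\alpha\in\C^n$. By the second expression, the unit ball of the dual norm $\norm{\cdot}_\circ$ is the convex hull of these matrices $\diag(\alpha)T$. One may think of $\norm{W}_\bullet^2$ as the probability of guessing a row index from the corresponding row, viewed as a quantum state.

The first lemma is an uncertainty principle. In most of a few mutually unbiased bases, $W$ is close to a matrix of small norm $\norm{\cdot}_\bullet$.

\begin{lem}\label{lem:mub}
Let $F_1,\dots,F_J$ be unitaries as in (F2), and let $W\in\C^{n\times t}$ with $\norm{W}_F=1$. There are decompositions $F_jW=W_j+Z_j$ with
\[
\norm{W_j}_F\le1,\qquad\norm{W_j}_\bullet^2\le J^2\sqrt{t/n},\qquad\sum_{j=1}^J\norm{Z_j}_F^2\le2 .
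\]
\end{lem}

\begin{proof}
Put $\lambda^2=J^2\sqrt{t/n}$. Let $W_j$ be the point of the convex set $\{\norm{\cdot}_\bullet\le\lambda\}$ nearest to $F_jW$ in the Frobenius norm. Then $W_j$ maximizes $\re\sprod{Z_j,\cdot\,}$ on this set, so $\re\sprod{Z_j,W_j}=\lambda\norm{Z_j}_\circ$. Consequently
\[
1=\norm{W_j}_F^2+\norm{Z_j}_F^2+2\lambda\norm{Z_j}_\circ ,
\]
which gives $\norm{W_j}_F\le1$ and $\norm{Z_j}_\circ\le1/(2\lambda)$.

Let $j\ne j'$ and $H=F_jF_{j'}^*$. For contractions $T,T'\in\C^{n\times t}$ and $\norm\alpha,\norm{\alpha'}\le1$,
\[
\abs{\sprod{\diag(\alpha)T,H\diag(\alpha')T'}}\le\norm{T'T^*}_F\,\norm{\diag(\bar\alpha)H\diag(\alpha')}_F\le\sqrt{t/n}.
\]
By convexity, $\abs{\sprod{Z_j,HZ_{j'}}}\le\sqrt{t/n}/(4\lambda^2)=1/(4J^2)$.

Put $S=\sum_j\norm{Z_j}_F^2$. Since $\re\sprod{Z_j,F_jW}\ge\norm{Z_j}_F^2$, we get
\[
S\le\re\Bigl\langle\sum_jF_j^*Z_j,W\Bigr\rangle\le\Bigl\lVert\sum_jF_j^*Z_j\Bigr\rVert_F\le\sqrt{S+1/4}.
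\]
Hence $S\le2$.
\end{proof}

For a linear map $h:\F_2^\ell\to\F_2^b$, define $\Delta(h,W)$ as before, with $Q_a$ the coordinate projection onto $h^{-1}(a)$. If $h$ is surjective, these projections form a split whose unitary is a linear permutation. Indeed, it suffices to complete $h$ to an invertible matrix. We call such splits \emph{linear}.

The next lemma is a form of the theorem of \cite{DPVR} on Trevisan's extractor. We include a short proof of the form we need. It uses the weak designs of \cite{RRV} and a weighted Frobenius estimate from \cite{Renner}.

\begin{lem}\label{lem:ext}
Let $1\le b\le\ell\le d$ and $0<\mu\le1$. There is an explicit list of $2^{O(\log^2(d/\mu))}$ surjective linear maps $h:\F_2^\ell\to\F_2^b$ such that, for every matrix $W$ with $2^\ell$ rows and $\norm{W}_F\le1$,
\[
\E_h\Delta(h,W)\le4b\bigl(2^{3b}\norm{W}_\bullet^2+\mu\bigr)^{1/2}.
\]
\end{lem}

\begin{proof}
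\emph{Construction.} By part 3 there is a $\mu$-biased list $(e_z)_{z\in\{0,1\}^v}$ in $\F_2^\ell$ with $v=O(\log(d/\mu))$. Choose sets $S_1,\dots,S_b\subseteq\{1,\dots,v\}^2$, each the graph of a function on $\{1,\dots,v\}$, such that
\[
\sum_{j<i}2^{\abs{S_i\cap S_j}}\le3b\qquad\text{for all }i .
\]
For a uniformly random graph $S_i$, each term has mean $(1+1/v)^v<3$. So the sets can be found one after another by searching through the $v^v\le2^{v^2}$ graphs. For $y\in\{0,1\}^{v\times v}$, let the $i$-th coordinate of $h_y(x)$ be $e_{y|S_i}\cdot x$, where $y|S_i\in\{0,1\}^v$ is the restriction of $y$.

\emph{Reduction to one bit.} Let $w_x^*$ be the rows of $W$. For $0\le i\le b$ and $a\in\F_2^b$, put
\[
\rho_a^{(i)}=2^{-(b-i)}\sum_{x:\ h_y(x)_{\le i}=a_{\le i}}w_xw_x^* .
\]
Then $\rho_a^{(b)}=W^*Q_aW$ and $\rho_a^{(0)}=2^{-b}W^*W$. So $\Delta(h_y,W)\le\sum_{i=1}^bD_i(y)$, where
\[
D_i(y)=\sum_a\norm{\rho_a^{(i)}-\rho_a^{(i-1)}}_*=\sum_{a'\in\F_2^{i-1}}\Bigl\lVert\sum_{x:\ h_y(x)_{<i}=a'}(-1)^{h_y(x)_i}w_xw_x^*\Bigr\rVert_* .
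\]
Fix $i$ and the bits of $y$ outside $S_i$, and let $z=y|S_i$ vary. For $j<i$, the vector $e_{y|S_j}$ takes at most $2^{\abs{S_i\cap S_j}}$ values. The joint level sets of all these linear forms partition $\F_2^\ell$ into at most $2^{3b}$ cells $\Gamma$. The cells do not depend on $z$, and $h_y(x)_{<i}$ is constant on each cell for every $z$. Hence
\[
D_i(y)\le\sum_\Gamma\norm{M_{\Gamma,z}}_*,\qquad M_{\Gamma,z}=\sum_{x\in\Gamma}(-1)^{e_z\cdot x}w_xw_x^* .
\]

\emph{One bit.} Put $\rho_\Gamma=\sum_{x\in\Gamma}w_xw_x^*$, with negative powers taken on its range. By H\"older's inequality,
\[
\norm{M_{\Gamma,z}}_*\le(\tr\rho_\Gamma)^{1/2}\,\norm{\rho_\Gamma^{-1/4}M_{\Gamma,z}\rho_\Gamma^{-1/4}}_F .
\]
Moreover,
\[
\E_z\norm{\rho_\Gamma^{-1/4}M_{\Gamma,z}\rho_\Gamma^{-1/4}}_F^2=\sum_{x,x'\in\Gamma}\E_z(-1)^{e_z\cdot(x+x')}\,\abs{w_x^*\rho_\Gamma^{-1/2}w_{x'}}^2\le\norm{W}_\bullet^2+\mu\tr\rho_\Gamma .
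\]
For the terms $x=x'$, we used the contraction $T$ with rows $w_x^*\rho_\Gamma^{-1/2}$ for $x\in\Gamma$ and zero rows elsewhere. For the other terms, we used the bias and $\sum_{x,x'\in\Gamma}\abs{w_x^*\rho_\Gamma^{-1/2}w_{x'}}^2=\tr\rho_\Gamma$.

Since $\sum_\Gamma\tr\rho_\Gamma\le1$, the Cauchy--Schwarz inequality over the cells gives $\E_yD_i(y)\le(2^{3b}\norm{W}_\bullet^2+\mu)^{1/2}$. Summing over $i$ proves the bound without the factor $4$.

\emph{Surjectivity.} If $h_y$ is not surjective, at least half of the $Q_a$ vanish, so $\Delta(h_y,W)\ge\norm{W}_F^2/2$. Every $h$ satisfies $\Delta(h,W)\le2\norm{W}_F^2$. Replacing each non-surjective $h_y$ by a fixed surjective map thus costs at most a factor $4$.
\end{proof}

Together, the two lemmas close a fixed fraction of the gap between $\log n$ and $\log t$.

\begin{lem}\label{lem:round}
Let $0<\eps_0\le1$. There is $\kappa_0=O(\log(d/\eps_0))$, $\kappa_0\ge24$, with the following property. Let $t\ge1$ and $\ell\le d$, and suppose that $\kappa=\ell-\log t\ge\kappa_0$. Then there is an explicit list of $2^{O(\log^2(d/\eps_0))}$ splits of $\C^{2^\ell}$, of order $b=\lfloor\kappa/12\rfloor\ge\kappa/24$, such that
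\[
\E_\cQ\Delta(\cQ,W)\le\eps_0\norm{W}_F^2\qquad\text{for all }W\in\C^{2^\ell\times t}.
\]
If this is only required for matrices $W$ whose rows have equal length, the splits can be taken linear.
\end{lem}

\begin{proof}
Put $J=\lceil128/\eps_0^2\rceil$, $\mu=(\eps_0/(16d))^2$ and $\kappa_0=4\log(J^2/\mu)$. Then $J\le2^\ell$ and
\begin{equation}\label{eq:param}
2^{3b}J^22^{-\kappa/2}\le J^22^{-\kappa/4}\le\mu .
\end{equation}
Take the splits $(F_j^*Q_aF_j)_a$, where $F_1,\dots,F_J$ are as in (F2) and $(Q_a)_a$ belongs to a map $h$ from Lemma~\ref{lem:ext}. For such a split, $\Delta(\cQ,W)=\Delta(h,F_jW)$.

Let $\norm{W}_F=1$, and write $F_jW=W_j+Z_j$ as in Lemma~\ref{lem:mub}. Then
\[
\sum_a\norm{(F_jW)^*Q_aF_jW-W_j^*Q_aW_j}_*\le\sum_a\norm{Q_aZ_j}_F\bigl(\norm{Q_aF_jW}_F+\norm{Q_aW_j}_F\bigr)\le2\norm{Z_j}_F .
\]
The same bound holds for $\norm{W^*W-W_j^*W_j}_*$. Hence $\Delta(h,F_jW)\le\Delta(h,W_j)+4\norm{Z_j}_F$. By Lemmas~\ref{lem:mub} and~\ref{lem:ext} and by \eqref{eq:param},
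\[
\E_{j,h}\Delta(h,F_jW)\le4d\sqrt{2\mu}+4\sqrt{2/J}\le\eps_0 .
\]

If the rows of $W$ have equal length, then $\sum_x\abs{(WT^*)_{xx}}^2\le2^{-\ell}\norm{T}_F^2\le2^{-\kappa}$ for every contraction $T$. So $\norm{W}_\bullet^2\le2^{-\kappa}$, and Lemma~\ref{lem:ext} alone gives $\E_h\Delta(h,W)\le4d\sqrt{2\mu}\le\eps_0$.
\end{proof}

\begin{proof}[Proof of part 1]
We first describe how splits compose. Let $\cQ$ have order $b$ and unitary $F$. Let $\cQ'$ be a split of $\C^{2^{\ell-b}}$ of order $b'$ with unitary $F'$. By (F1), the unitary $(I\otimes F')F$ defines a split $\cQ''$ of order $b+b'$. The blocks $W_a=(\mathbf e_a^*\otimes I)FW$ satisfy $W_a^*W_a=W^*Q_aW$, so the triangle inequality gives
\begin{equation}\label{eq:compose}
\Delta(\cQ'',W)\le\Delta(\cQ,W)+\sum_a\Delta(\cQ',W_a).
\end{equation}
Each $W_a$ has as many columns as $W$, and $\sum_a\norm{W_a}_F^2=\norm{W}_F^2$. Composing every split of one balancing list with every split of another therefore adds their errors and multiplies their lengths.

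Put $t=r$, $R=\lceil24\ln d\rceil$ and $\eps_0=\eps/R$. Start from the split of order $0$, for which $\Delta=0$. While the current order $b$ satisfies $\ell-b-\log t\ge\kappa_0$, compose with the list that Lemma~\ref{lem:round} provides for $\C^{2^{\ell-b}}$.

Each round multiplies the gap $\ell-b-\log t$ by at most $23/24$, so there are at most $R$ rounds. The total error is at most $\eps$, and the final list has length $2^{O(R\log^2(d/\eps_0))}=2^{O(\log^3(d/\eps))}$. At the end, $n/2^b\le t\,2^{\kappa_0}=r(d/\eps)^{O(1)}$.
\end{proof}

\begin{proof}[Proof of part 2]
Run the same iteration on $\C^N$ with $t=s$, using the linear splits of Lemma~\ref{lem:round}. Compositions of linear splits are linear. If the rows of $W$ have equal length, so do those of each $W_a$ in \eqref{eq:compose}. We obtain a list of $2^{O(\log^3(d/\eps))}$ surjective linear maps $h:\F_2^L\to\F_2^b$, with $N/2^b\le s(d/\eps)^{O(1)}$, such that $\E_h\Delta(h,W)\le\eps\norm{W}_F^2$ whenever $W$ has at most $s$ columns and rows of equal length.

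Let $\cK$ consist of the row spaces $K_h$ of these maps. They have dimension $b$. Given $S$ with $\abs S\le s$, put
\[
W=\bigl(N^{-1/2}(-1)^{x\cdot i}\bigr)_{x\in\F_2^L,\ i\in S},\qquad\text{so that }W^*W=I .
\]
If $i+i'\in K_h$, then $x\cdot(i+i')$ is constant on each fibre of $h$. Columns $i$ and $i'$ of $Q_aW$ then agree up to sign. Hence $W^*Q_aW$ has rank at most $\abs{S\bmod K_h}$, and
\[
\norm{W^*Q_aW-2^{-b}I}_*\ge2^{-b}\bigl(\abs S-\abs{S\bmod K_h}\bigr).
\]
Summing over $a$ and averaging over $h$ gives $\abs S-\E_h\abs{S\bmod K_h}\le\eps\abs S$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:tomo}}

For $N=1$, every coset in our constructions has the form $c=e+\Lambda^\perp$ with $\Lambda$ isotropic. In particular $\abs c\ge n$. Put $\Lambda_c=\{g\in\Lambda:[g,e]=0\}$. This subspace is isotropic and has index at most $2$ in $\Lambda$, so
\begin{equation}\label{eq:qc}
c\subseteq\Lambda_c^\perp,\qquad q_c:=n/\abs{\Lambda_c}\le2\abs c/n .
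\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:tomo}]
Take $\Omega$ from Theorem~\ref{th:main} with $k=16r$. It is a concatenation of cosets $c$ as above. The quotient $\Lambda_c^\perp/\Lambda_c$ is a symplectic space with $q_c^2$ elements. By (F2), $\Lambda_c^\perp$ is covered by at most $q_c+1\le3\abs c/n$ isotropic subspaces $\mathcal L$ of dimension $\ell$. Let $\mathcal B$ list their stabilizer bases, over all cosets $c$. Then $\abs{\mathcal B}\le3m/n$.

Let $H=\rho'-\rho$. For the basis $B$ of $\mathcal L$, Parseval's identity gives
\[
\sum_{g\in\mathcal L}\abs{\tr(P_gH)}^2=n\,\norm{p_B(\rho')-p_B(\rho)}^2 .
\]
Therefore
\[
\norm{\cA_\Omega H}^2\le\frac{n^2}m\sum_{B\in\mathcal B}\norm{p_B(\rho')-p_B(\rho)}^2\le3n\,\E_{B\in\mathcal B}\norm{p_B(\rho')-p_B(\rho)}^2 .
\]
Now apply Corollary~\ref{cor:recovery} with $\tau=4\sqrt{\log(64r)}$, and note that $8\sqrt3\le14$.
\end{proof}

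\subsection{Proof of Corollary~\ref{cor:phase}}

Theorem~\ref{th:iso} reduces the problem to spaces of polylogarithmic dimension. There we can afford a frame of polynomial size, which we obtain by the fourth moment method, as in \cite{AE}.

\begin{lem}\label{lem:small}
For every power of two $q$ there are $q+(2q)^8$ explicit vectors $f\in\C^q$ with $\sum_fff^*=I$ and $\sum_f\abs{\sprod{f,Zf}}\ge\norm{Z}_F/18$ for all Hermitian $Z$.
\end{lem}

\begin{proof}
Let $(\epsilon_j,\epsilon_j')_{j\le q}$ be $8$-wise independent uniform signs. Polynomials of degree at most $7$ over $\F_{2q}$ provide these on a sample space of size $(2q)^8$. Put $\xi_j=(\epsilon_j+\mathrm i\epsilon_j')/\sqrt2$. Then $\E\,\xi\xi^*=I$, and the functions $1$ and $\bar\xi_j\xi_{j'}$, $j\ne j'$, are orthonormal.

The function $\phi=\sprod{\xi,Z\xi}$ is a real polynomial of degree $2$ in the signs, with $\E\phi^2\ge\sum_{j\ne j'}\abs{Z_{jj'}}^2$. Its fourth moment is the same as for independent signs. Bonami's inequality \cite{OD} thus gives $\E\phi^4\le81(\E\phi^2)^2$, and H\"older's inequality yields $\E\abs\phi\ge(\E\phi^2)^{1/2}/9$.

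Take the vectors $\mathbf e_j/\sqrt2$ and $\xi/\sqrt{2(2q)^8}$. Then $\sum_fff^*=I$, and
\[
\sum_f\abs{\sprod{f,Zf}}=\frac12\sum_j\abs{Z_{jj}}+\frac12\E\abs\phi\ge\frac{\norm{Z}_F}{18}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:phase}]
Take $\cC$ from Theorem~\ref{th:iso} with $s=1$, $r=2$ and $\delta=1/2$. For $c\in\cC$, let $Q_{c,a}$ be the joint eigenprojections of the $P_g$, $g\in\Lambda_c$. By \eqref{eq:qc}, they have rank $q_c=d^{O(1)}$. Place a copy of the frame of Lemma~\ref{lem:small} in the range of each $Q_{c,a}$, and scale all vectors by $\abs\cC^{-1/2}$. The resulting vectors $f_j$ satisfy $\sum_jf_jf_j^*=I$, and there are at most $n\,2^{O(\log^3d)}$ of them. Both upper bounds follow from $\sum_jf_jf_j^*=I$.

Let $X=uu^*-vv^*$. As in \eqref{eq:pinch}, $\Pi_{\Lambda_c^\perp}X=\sum_aQ_{c,a}XQ_{c,a}$. Since $c\subseteq\Lambda_c^\perp$ and each summand has rank at most $2$,
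\[
\norm{\Pi_cX}_*=\norm{\Pi_c\Pi_{\Lambda_c^\perp}X}_*\le\sum_a\norm{Q_{c,a}XQ_{c,a}}_*\le\sqrt2\sum_a\norm{Q_{c,a}XQ_{c,a}}_F .
\]
Lemma~\ref{lem:small} and Theorem~\ref{th:iso} now give the first lower bound:
\[
\sum_j\abs{\sprod{f_j,Xf_j}}\ge\frac1{18\sqrt2}\,\E_c\norm{\Pi_cX}_*\ge\frac{\norm{X}_*}{36\sqrt2}.
\]

For the second, multiply $v$ by a phase so that $\sprod{u,v}\ge0$. Then $\norm{u-v}=\min_{\abs\vartheta=1}\norm{u-\vartheta v}$. The matrix $X$ has at most one positive and one negative eigenvalue, so
\[
\norm{X}_*^2=2\norm{X}_F^2-(\tr X)^2=\norm{u-v}^2\norm{u+v}^2\ge\tfrac12\norm{u-v}^2(\norm u+\norm v)^2 .
\]
On the other hand, by the Cauchy--Schwarz inequality,
\[
\sum_j\abs{\sprod{f_j,Xf_j}}\le(\norm u+\norm v)\Bigl(\sum_j\bigl(\abs{\sprod{f_j,u}}-\abs{\sprod{f_j,v}}\bigr)^2\Bigr)^{1/2}.
\]
Combining the last three displays gives the constant $1/72$.
\end{proof}

\end{document}
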